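\documentclass[reqno]{amsart}

\usepackage[a4paper,margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZM}{\mathbb{Z}M}
\newcommand{\FF}{\mathrm{F}}
\DeclareMathOperator{\FP}{FP}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{On incomparable idempotents and the property $\FP_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nyberg-Brodda's criterion for a finitely generated monoid mapping to the monogenic free inverse monoid to fail the property $\FP_2$. The proof evaluates an explicit $\{0,1\}$-valued cochain on the Cayley graph, which records whether one of two distant integers is visited before the other. It needs neither normal forms nor an action on an auxiliary complex.
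\end{abstract}

\maketitle

\noindent Free inverse monoids have poor finiteness properties when regarded as monoids. Schein \cite{Schein} showed that already the monogenic one, $\FF_1$, has no finite monoid presentation, and Cho \& Ru\v{s}kuc \cite{ChoRuskuc} determined which of its finitely generated subsemigroups do have one. Both results have since been strengthened, with finite presentability replaced by the weaker homological property $\FP_2$. Gray \& Steinberg \cite{GraySteinberg} did this for free inverse monoids: they use normal forms to find a basis for the cycles of the Cayley graph of $\FF_1$, and then follow the action of the generators on this basis. Nyberg-Brodda \cite{NybergBrodda} found a criterion which covers both results. For its proof he constructs an action of $\FF_1$ on the chain complex of a square grid, maps a partial resolution into this complex, and studies fillings of cycles through an invariant grading of the $2$-chains.

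In this note we give a simpler proof of the full criterion (Theorem~\ref{Thm:main}). An element of $\FF_1$ is described by a walk on $\Z$, and we ask which of two integers $p,q$ the walk reaches first. A bounded stretch of the walk cannot meet both if they are far apart, while a relation $ef=fe$ between incomparable idempotents can reverse the order in which they are reached. These observations become Lemmas~\ref{Lem:vanishing} and~\ref{Lem:cycle}, and the theorem follows by comparing the two.

We share with both earlier proofs the standard reduction to the cycles of the Cayley graph. The cycle in Lemma~\ref{Lem:cycle} is taken from \cite[Lemma~2.1]{NybergBrodda}, where it is detected by the coefficient of one square in its filling. Our contribution is to replace that coefficient by the formula \eqref{Eq:omega}, and the grading argument by the distance estimate of Lemma~\ref{Lem:vanishing}. The grid, the action on it, the chain map and the fillings are then no longer needed.

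\section{Background and notation}

\noindent The proof of the theorem relies on two textbook facts, Schanuel's lemma and Munn's description of $\FF_1$, which we now recall.

\subsection{Homological preliminaries}\label{Subsec:homological}
A monoid $M$ is of type \textit{left-$\FP_2$} if the trivial left $\ZM$-module $\Z$ has a projective resolution which is finitely generated in degrees at most $2$. It is of type \textit{right-$\FP_2$} if its opposite $M^{\mathrm{op}}$ is of type left-$\FP_2$.

Let $A$ be a finite generating set of $M$. The Cayley graph has vertex set $M$ and an edge $(m,a)$ from $m$ to $ma$ for all $m\in M$ and $a\in A$. Its \textit{chains}, i.e.\ the finite integer combinations of edges, form a free left $\ZM$-module $C$ of rank $|A|$ under $n(m,a)=(nm,a)$. The \textit{vertices} of a chain are the endpoints of the edges occurring in it. Define $d\colon C\to\ZM$ by $d(m,a)=ma-m$, and let $K=\ker d$ be the module of \textit{cycles}.

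For each $m\in M$ fix a directed path $\pi_m$ from $1$ to $m$, identified with the sum of its edges. Since $d\pi_m=m-1$, the sequence $C\to\ZM\to\Z\to0$ is exact. By the generalized Schanuel lemma \cite[Proposition~VIII.4.3]{Brown}, \textit{if $M$ is of type left-$\FP_2$, then $K$ is a finitely generated $\ZM$-module.}

\subsection{Intervals and incomparable idempotents}
By Munn's theorem (see \cite[Chapter~6]{Lawson}), $\FF_1$ consists of the pairs $(I,t)$, where $I\subseteq\Z$ is a finite interval containing $0$ and $t$, with the product
\[
(I,t)(J,u)=(I\cup(t+J),\,t+u).
\]
Its idempotents are the pairs $(I,0)$, and two of them are \textit{incomparable} when neither interval contains the other. Given a homomorphism $\tau\colon M\to\FF_1$, we write $\tau(m)=(I(m),t(m))$, so that
\begin{equation}\label{Eq:product}
I(mn)=I(m)\cup\bigl(t(m)+I(n)\bigr).
\end{equation}
In particular, $I(m)$ can only grow as $m$ moves along a directed path.

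\section{An obstruction to $\FP_2$}

\subsection{The cochain}
Fix a finitely generated monoid $M$ and a homomorphism $\tau\colon M\to\FF_1$. For $p\in\Z$, let $\chi_p(m)$ be $1$ if $p\in I(m)$ and $0$ otherwise, and extend $\chi_p$ additively to $\ZM$. For $p,q\in\Z$, define an additive map $\omega_{p,q}\colon C\to\Z$ by
\begin{equation}\label{Eq:omega}
\omega_{p,q}(m,a)=\chi_p(m)\bigl(\chi_q(ma)-\chi_q(m)\bigr).
\end{equation}
It counts the edges along which $q$ enters an interval already containing $p$. For any chain $c$, the formula shows that:
\begin{enumerate}
\item[(a)] if $\chi_q$ is constant on the vertices of $c$, then $\omega_{p,q}(c)=0$;
\item[(b)] if $\chi_p$ has constant value $k$ on the vertices of $c$, then $\omega_{p,q}(c)=k\,\chi_q(dc)$.
\end{enumerate}

\begin{lemma}\label{Lem:vanishing}
If $K$ is a finitely generated $\ZM$-module, then $\omega_{p,q}$ vanishes on $K$ whenever $|p-q|$ is sufficiently large.
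\end{lemma}
\begin{proof}
Let $z_1,\dots,z_r$ generate $K$, so that the cycles $mz_j$ with $m\in M$ span $K$ over $\Z$. Choose $N$ such that $I(b)\subseteq[-N,N]$ for every vertex $b$ of every $z_j$, and let $|p-q|>2N$. Given $m\in M$, at least one of $p,q$ lies outside $t(m)+[-N,N]$. By \eqref{Eq:product}, for each such vertex $b$ that integer belongs to $I(mb)$ if and only if it belongs to $I(m)$. Hence $\chi_q$ or $\chi_p$ is constant on the vertices of $mz_j$. As $d(mz_j)=0$, either (a) or (b) gives $\omega_{p,q}(mz_j)=0$.
\end{proof}

\subsection{Commuting elements give cycles}
We next find cycles on which $\omega_{p,q}$ does not vanish.

\begin{lemma}\label{Lem:cycle}
Let $e,f\in M$ commute, and suppose that $p\in I(e)\setminus I(f)$ and $q\in I(f)\setminus I(e)$. Then $\omega_{p,q}(z)=1$ for some $z\in K$.
\end{lemma}
\begin{proof}
Both $\pi_e+e\pi_f$ and $\pi_f+f\pi_e$ are paths from $1$ to $ef=fe$, so
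\[
z=\pi_e+e\pi_f-\pi_f-f\pi_e
\]
is a cycle. Since intervals only grow along directed paths, we have
\[
\chi_q=0\text{ on }\pi_e,\qquad
\chi_q=1\text{ on }f\pi_e,\qquad
\chi_p=0\text{ on }\pi_f,\qquad
\chi_p=1\text{ on }e\pi_f.
\]
By (a) and (b), the first three of these paths contribute $0$ to $\omega_{p,q}(z)$, and the fourth contributes $\chi_q(ef)-\chi_q(e)=\chi_q(fe)-\chi_q(e)=1$.
\end{proof}

\subsection{The criterion and its consequences}
The two lemmas now give the main theorem of \cite{NybergBrodda}.

\begin{theorem}[{Nyberg-Brodda \cite[Theorem~2.2]{NybergBrodda}}]\label{Thm:main}
Let $\tau\colon M\to\FF_1$ be a homomorphism from a finitely generated monoid. For each $i\geq1$, let $e_i,f_i$ be commuting idempotents of $M$ whose images under $\tau$ are incomparable, and assume that the $\tau(e_i)$ are pairwise distinct. Then $M$ is neither of type left-$\FP_2$ nor of type right-$\FP_2$.
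\end{theorem}
\begin{proof}
By incomparability, neither $I(e_i)$ nor $I(f_i)$ contains both endpoints of the interval $I(e_i)\cup I(f_i)$. These endpoints can therefore be labelled $p_i\in I(e_i)\setminus I(f_i)$ and $q_i\in I(f_i)\setminus I(e_i)$. The intervals $I(e_i)$ are distinct and contain $0$, so their lengths are unbounded, and hence so are the numbers $|p_i-q_i|$. By Lemma~\ref{Lem:cycle}, no $\omega_{p_i,q_i}$ vanishes on $K$. Thus $K$ is not finitely generated by Lemma~\ref{Lem:vanishing}, and $M$ is not of type left-$\FP_2$ by \S\ref{Subsec:homological}.

The map $m\mapsto\tau(m)^{-1}$ is a homomorphism $M^{\mathrm{op}}\to\FF_1$ which agrees with $\tau$ on idempotents. So $M^{\mathrm{op}}$ also satisfies the hypotheses, and $M$ is not of type right-$\FP_2$.
\end{proof}

For completeness, we derive the two results from the introduction.

\begin{corollary}[{\cite{GraySteinberg,NybergBrodda}}]
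No finitely generated inverse monoid with a surjective homomorphism onto $\FF_1$ is of type left- or right-$\FP_2$. This applies in particular to the free inverse monoids of finite positive rank.
\end{corollary}
\begin{proof}
Let $s$ be a preimage of $([0,1],1)$. The idempotents $e_i=s^is^{-i}$ and $f_i=s^{-i}s^i$ commute and have intervals $[0,i]$ and $[-i,0]$, as required in Theorem~\ref{Thm:main}.
\end{proof}

\begin{corollary}[{\cite{NybergBrodda}}]
For a finitely generated submonoid $M$ of $\FF_1$, finite presentability, type left-$\FP_2$, and type right-$\FP_2$ are each equivalent to having finitely many idempotents.
\end{corollary}
\begin{proof}
If $M$ has finitely many idempotents, then it is finitely presented by the theorem of Cho \& Ru\v{s}kuc \cite{ChoRuskuc}, and so is of both types $\FP_2$. Suppose it has infinitely many. The existence of incomparable pairs is then also due to \cite{ChoRuskuc}, and can be seen as follows. The map $t$ takes both signs on $M$, since otherwise all idempotents would lie in the finite semilattice generated by the idempotent generators. Passing to powers, we find $u,v\in M$ with $t(u)=-t(v)=k>0$. Choose $N$ with $I(u),I(v)\subseteq[-N,N]$. By \eqref{Eq:product}, the idempotents $e_i=u^iv^i$ and $f_i=v^iu^i$ satisfy
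\[
ik\in I(e_i)\subseteq[-N,\infty)\quad\text{and}\quad -ik\in I(f_i)\subseteq(-\infty,N].
\]
They are incomparable once $ik>N$, and Theorem~\ref{Thm:main} applies to a subsequence on which the $e_i$ are distinct.
\end{proof}

\begin{remark*}
The two lemmas use only \eqref{Eq:product} and the finiteness of the sets $I(m)$. Their proofs therefore remain valid with any finitely generated group $G$ in place of $\Z$, reading $|p-q|$ as the left-invariant word metric and $[-N,N]$ as the ball of radius $N$ about $1$. For example, the Margolis--Meakin expansion \cite{MargolisMeakin} of $G$ is the finitely generated inverse monoid of pairs $(\Delta,g)$, where $\Delta$ is a finite connected subgraph of the Cayley graph of $G$ containing $1$ and $g$, with product $(\Delta,g)(\Delta',g')=(\Delta\cup g\Delta',gg')$. Let $I(\Delta,g)$ be the vertex set of $\Delta$. If $G$ is infinite, there are arbitrarily long geodesics with midpoint $1$. The two halves of such a geodesic give commuting idempotents, to which Lemma~\ref{Lem:cycle} applies with $p,q$ the ends of the geodesic. Hence the expansion of an infinite group is never of type left-$\FP_2$, nor, by inversion, of type right-$\FP_2$.
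\end{remark*}

\begin{thebibliography}{MM89}

\bibitem[Bro82]{Brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics, vol.~87, Springer, 1982.

\bibitem[CR25]{ChoRuskuc}
J.~W. Cho and N.~Ru\v{s}kuc, \emph{On finite presentability of subsemigroups of the monogenic free inverse semigroup}, Glasg. Math. J. (2025), arXiv:2404.05244.

\bibitem[GS21]{GraySteinberg}
R.~D. Gray and B.~Steinberg, \emph{Free inverse monoids are not $\mathrm{FP}_2$}, C. R. Math. Acad. Sci. Paris \textbf{359} (2021), no.~8, 1047--1057.

\bibitem[Law98]{Lawson}
M.~V. Lawson, \emph{Inverse semigroups: the theory of partial symmetries}, World Scientific, 1998.

\bibitem[MM89]{MargolisMeakin}
S.~W. Margolis and J.~C. Meakin, \emph{$E$-unitary inverse monoids and the Cayley graph of a group presentation}, J. Pure Appl. Algebra \textbf{58} (1989), 45--76.

\bibitem[NB26]{NybergBrodda}
C.-F. Nyberg-Brodda, \emph{On homological finiteness properties and free inverse monoids}, preprint (2026), arXiv:2606.30434.

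\bibitem[Sch75]{Schein}
B.~M. Schein, \emph{Free inverse semigroups are not finitely presentable}, Acta Math. Acad. Sci. Hungar. \textbf{26} (1975), 41--52.

\end{thebibliography}

\end{document}
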